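\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{The charged Proca field\\ \Large Green-hyperbolicity from a single factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massive charged particle of spin $1$ is described by the Proca equation, which is not normally hyperbolic. Fewster and Klein proved that the corresponding operator $P_A$ is nevertheless Green-hyperbolic and decomposable on every globally hyperbolic spacetime, whatever the magnetic moment and the external potential. We give a short proof of their theorem. For an explicit first order operator $S$, the product $S(P_A\oplus m^2)S$ is normally hyperbolic, and hence bijective on sections of past-compact or future-compact support. Since $S$ stands at both ends of the product, it is bijective too, and therefore so is $P_A$. No constraint has to be propagated. The same argument covers Proca multiplets and Proca fields coupled to scalars.
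\end{abstract}

\section{Introduction}

The wave equation for massive particles of spin one goes back to Proca~\cite{Proca}, and by 1940 Corben and Schwinger~\cite{CS} were studying it for charged particles with an arbitrary magnetic moment. In an external potential $A$ with field strength $F=\dd A$, the equation is $P_AW=J$, where
\begin{equation}\label{eq:PA}
P_A=-\delta_A\dd_A+m^2+\ii q\kappa F^\bullet
\end{equation}
acts on $1$-forms. Here $m>0$ is the mass, $q$ is the charge and $\kappa$ fixes the magnetic moment; the remaining notation is explained in Sect.~\ref{sec:proca}. The construction of the quantum field starts from retarded and advanced Green operators for $P_A$, and the theory of Hadamard states in~\cite{FewsterHadamard} also requires a bound on the singularities of their difference, called decomposability.

The difficulty is best seen against the neutral case. There one has
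\[
(\id-m^{-2}\dd\delta)(-\delta\dd+m^2)=-(\delta\dd+\dd\delta)+m^2,
\]
so the problem reduces to a Klein--Gordon equation (see, e.g.,~\cite{BD}). For the charged field, the corresponding product contains the extra second order term
\[
W\longmapsto \tfrac12\ii q(\kappa-1)m^{-2}\,\dd_A\big(F^{\mu\nu}(\dd_AW)_{\mu\nu}\big),
\]
which spoils normal hyperbolicity when $\kappa\neq1$ and $qF\neq0$.

Fewster and Klein overcame this in their main theorem on the charged Proca operator~\cite[Theorem~4.2]{FK}, which establishes Green-hyperbolicity and decomposability for all $\kappa$ and $A$. They treat $\delta_AW$ and $\dd_AW$ as independent fields and derive a system with eleven components. This is solved by block elimination. A second hyperbolic system, intertwined with the first, then shows that the constraints defining the new fields are preserved. Their method has since been applied to a Proca field coupled to several scalars~\cite[Appendix~E]{FK2}.

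In this paper we prove the same theorem from the identity
\begin{equation}\label{eq:key}
\begin{pmatrix}\id&\dd_A\\-m^{-2}\delta_A&0\end{pmatrix}
\begin{pmatrix}P_A&0\\0&m^2\end{pmatrix}
\begin{pmatrix}\id&\dd_A\\-m^{-2}\delta_A&0\end{pmatrix}
=\begin{pmatrix}P_A-\dd_A\delta_A&P_A\dd_A\\-m^{-2}\delta_AP_A&-m^{-2}\delta_AP_A\dd_A\end{pmatrix}.
\end{equation}
Counting derivatives shows that the right-hand side is normally hyperbolic, and so has causal inverses. If a product $SXS$ is bijective, then $S$ is both injective and surjective, so $X$ is bijective with inverse $S(SXS)^{-1}S$. Applied to~\eqref{eq:key}, this remark gives the Green operators of $P_A$, together with their support and wavefront set properties.

The argument uses one extra scalar field and one hyperbolic operator, whose lower order terms never have to be computed. It needs no constraint equations or intertwining relations, and the value $\kappa=1$ plays no special role. Its only analytic inputs are two standard facts about normally hyperbolic operators, on which~\cite{FK} also relies. No result of~\cite{FK} is used; in particular, the abstract auxiliary field theorem of that paper is bypassed.

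\paragraph{Further literature and remarks}
The right-hand side of~\eqref{eq:key} is a familiar kind of object. It results from Stueckelberg's substitution $W=Z+\dd_A\phi$~\cite{Stueckelberg} and a Lorenz gauge-fixing term for $Z$. Porrati and Rahman~\cite{PR} use Stueckelberg fields and covariant gauge fixing to obtain diagonal kinetic terms for charged massive fields, in order to estimate ultraviolet cutoffs. Closest to our operator is that of Ruf and Steinwachs~\cite[Sect.~VI\,B]{RS}, who write down the same type of block matrix for a Euclidean vector field with a symmetric mass tensor and compute its one-loop divergences. A general treatment of gauge-fixed operators on globally hyperbolic spacetimes is given by Hack and Schenkel~\cite{HS}. What we add is the factorization~\eqref{eq:key} and its use to invert $P_A$; we do not know of an earlier source for this.

The step from $SXS$ to $X$ is a variant of B\"ar's observation that square roots of Green-hyperbolic operators are Green-hyperbolic~\cite{Baer}. Lastly, Velo and Zwanziger~\cite{VZ} already found, by the method of characteristics in Minkowski space, that a magnetic dipole coupling does not lead to propagation outside the light cone.

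\paragraph{Structure}
Sect.~\ref{sec:proca} introduces $P_A$ and carries out the derivative count. Sect.~\ref{sec:method} recalls the standard facts, motivates the factorization with the neutral field, and proves an abstract existence result. The main theorem follows in Sect.~\ref{sec:charged}, and Sect.~\ref{sec:coupled} treats coupled systems. Sect.~\ref{sec:conc} concludes. Appendix~\ref{app} recovers the expressions for the Green operators given in~\cite{FK}.

\paragraph{Notation}
Throughout, $(M,g)$ is a globally hyperbolic spacetime of signature ${+}{-}\cdots{-}$, with volume measure $\vol$ and causal future/past $J^\pm$. The dimension plays no role in the proofs. Vector bundles are complex and of finite rank, $\Lambda^pM$ is the bundle of $p$-forms, and differential operators are linear with smooth coefficients. The smooth sections of $B$ form the space $\Gamma^\infty(B)$, and subscripts $0$, $\pc$, $\fc$ indicate compact, past-compact and future-compact support. A closed set is past/future-compact if it meets every $J^\mp(x)$ in a compact set. We write $X\simeq Y$ when the differential operator $X-Y$ has order at most one.

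\section{The charged Proca equation}\label{sec:proca}

Fix $m>0$, $q,\kappa\in\RR$ and a smooth real $1$-form $A$. Put $F=\dd A$ and $D_\mu=\nabla_\mu+\ii qA_\mu$, with $\nabla$ the Levi-Civita connection. On forms, define
\[
\dd_A\omega=\dd\omega+\ii qA\wedge\omega,\qquad
(\delta_A\omega)_{\alpha_2\dots\alpha_p}=-D^\beta\omega_{\beta\alpha_2\dots\alpha_p},
\]
so that $(\dd_A\phi)_\mu=D_\mu\phi$ and $(\dd_AW)_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu$. With $(F^\bullet W)_\mu=F_\mu{}^\nu W_\nu$, the operator~\eqref{eq:PA} is
\[
P_A=-\delta_A\dd_A+V,\qquad (VW)_\mu=V_\mu{}^\nu W_\nu,\qquad V^{\mu\nu}=m^2g^{\mu\nu}+\ii q\kappa F^{\mu\nu}.
\]

For $1$-forms whose supports intersect compactly, let
\begin{equation}\label{eq:pairing}
\langle W,Z\rangle=-\int_M\overline{W}_\mu Z^\mu\,\vol .
\end{equation}
One integration by parts gives
\[
\langle W,P_AZ\rangle=\int_M\Big(\tfrac12\overline{(\dd_AW)}_{\mu\nu}(\dd_AZ)^{\mu\nu}-V^{\mu\nu}\overline{W}_\mu Z_\nu\Big)\vol .
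\]
This form is hermitian because $\overline{V^{\mu\nu}}=V^{\nu\mu}$. Thus $P_A$ is formally hermitian.

The only other information we need about $P_A$ is the following.

\begin{lemma}\label{lem:order}
With $\dd_A$ acting on $0$-forms and $\delta_A$ on $1$-forms,
\[
P_A-\dd_A\delta_A\simeq D^\mu D_\mu,\qquad
P_A\dd_A\simeq0,\qquad
\delta_AP_A\simeq0,\qquad
-\delta_AP_A\dd_A\simeq m^2D^\mu D_\mu .
\]
\end{lemma}

\begin{proof}
The commutators $[D_\mu,D_\nu]$ have order zero. The first relation therefore follows from
\[
\big((P_A-\dd_A\delta_A)W\big)_\nu=D^\mu D_\mu W_\nu-[D^\mu,D_\nu]W_\mu+(VW)_\nu .
\]
Also $(\dd_A^2\phi)_{\mu\nu}=[D_\mu,D_\nu]\phi$ on $0$-forms and $\delta_A^2H=\tfrac12[D^\nu,D^\mu]H_{\mu\nu}$ on $2$-forms have order zero. Hence
\[
P_A\dd_A=-\delta_A\dd_A^2+V\dd_A\simeq0,\qquad
\delta_AP_A=-\delta_A^2\dd_A+\delta_AV\simeq0,
\]
and
\[
-\delta_AP_A\dd_A=\delta_A^2\dd_A^2-\delta_AV\dd_A\simeq V^{\mu\nu}D_\mu D_\nu\simeq m^2D^\mu D_\mu .
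\]
In the last step, the antisymmetric part of $V^{\mu\nu}$ contributes only a commutator.
\end{proof}

\section{Factorization method}\label{sec:method}

\subsection{Green-hyperbolic operators}

Let $P$ be a differential operator on $\Gamma^\infty(B)$. Retarded ($+$) and advanced ($-$) \emph{Green operators} for $P$ are linear maps $E_P^\pm:\Gamma_0^\infty(B)\to\Gamma^\infty(B)$ with
\begin{equation}\label{eq:green}
PE_P^\pm f=f,\qquad E_P^\pm Pf=f,\qquad \supp E_P^\pm f\subset J^\pm(\supp f)
\end{equation}
for all $f\in\Gamma_0^\infty(B)$. We call $P$ \emph{Green-hyperbolic} if both $P$ and its formal dual $P^t$ have Green operators, which are then unique~\cite{Baer}. Let $\Nc^\pm$ be the sets of nonzero future/past-directed null covectors. Following~\cite{FewsterHadamard}, $P$ is \emph{$\Nc^\pm$-decomposable} if the distributional kernel of $E_P=E_P^--E_P^+$ satisfies
\[
\WF(E_P)\subset(\Nc^+\times\Nc^-)\cup(\Nc^-\times\Nc^+).
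\]

A differential operator $L$ is \emph{normally hyperbolic} if $L\simeq g^{\mu\nu}\partial_\mu\partial_\nu\,\id$ in local coordinates and frames. Its formal dual is then normally hyperbolic as well. We use two standard facts about any such $L$.
\begin{enumerate}[N1]
\item $L$ is bijective on $\Gamma^\infty_{\pc}(B)$ and on $\Gamma^\infty_{\fc}(B)$. The respective inverses $E_L^+$ and $E_L^-$ obey $\supp E_L^\pm f\subset J^\pm(\supp f)$. See~\cite[Corollary~3.4.3]{BGP} and~\cite[Theorem~3.8]{Baer}.
\item $L$ is $\Nc^\pm$-decomposable. Indeed, $\WF(E_L)$ consists of the points $(x,k;x',-k')$ for which $k$ and $k'$ are nonzero null covectors, cotangent to one null geodesic and parallel along it. See~\cite{DH} for scalars, and~\cite[Theorem~A.5]{Sanders} or~\cite[Theorem~1.1(c)]{FewsterPol} for bundles.
\end{enumerate}

\subsection{Warm-up: the neutral Proca field}

This subsection serves only as motivation. Let $P=-\delta\dd+m^2$, and look for a solution of $PW=J$ in the form $W=Z+\dd\phi$ with $\delta Z=0$. The gauge condition allows us to subtract $\dd\delta Z$ from the equation, and the divergence of $PW=J$ supplies an equation for $\phi$:
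\[
PW-\dd\delta Z=J,\qquad -m^{-2}\delta PW=-m^{-2}\delta J .
\]
This is a normally hyperbolic system for $(Z,\phi)$. One would usually solve it and then check that the solution obeys the gauge condition.

That check can be avoided by looking at how the left-hand sides are built. With $S(Z,\phi)=(Z+\dd\phi,\,-m^{-2}\delta Z)$, they arise in three steps:
\[
(Z,\phi)\ \overset{S}{\longmapsto}\ (W,\,-m^{-2}\delta Z)
\ \overset{P\oplus m^2}{\longmapsto}\ (PW,\,-\delta Z)
\ \overset{S}{\longmapsto}\ (PW-\dd\delta Z,\,-m^{-2}\delta PW).
\]
The first and last steps are the same, and nothing in this computation uses $\dd^2=0$.

\subsection{Abstract existence result}

\begin{thm}\label{thm:abs}
Let $P$, $R$ and $S$ be differential operators on sections of $B$, $B_\aux$ and $B\oplus B_\aux$, respectively. If
\[
L=S(P\oplus R)S
\]
is normally hyperbolic, then $P$ is Green-hyperbolic and $\Nc^\pm$-decomposable, with
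\begin{equation}\label{eq:abs}
E_P^\pm=\pr S\,E_L^\pm\,S\iota .
\end{equation}
Here $\iota$ is the inclusion of $B$ in $B\oplus B_\aux$ and $\pr$ is the projection onto $B$.
\end{thm}

\begin{proof}
Differential operators do not enlarge supports, so we may regard all the operators as acting on past-compactly supported sections (for the sign $+$) or on future-compactly supported sections (for $-$). By N1, $L$ is bijective. So $S$ is injective, being the rightmost factor of $L$, and surjective, being the leftmost. Therefore $P\oplus R=S^{-1}LS^{-1}$ is bijective, with inverse $SE_L^\pm S$. It follows that the summand $P$ is bijective and that its inverse is the diagonal block~\eqref{eq:abs}.

This gives the first two conditions in~\eqref{eq:green}. The third is inherited from $E_L^\pm$, because $\pr S$ and $S\iota$ are differential operators. The same argument applies to $L^t=S^t(P^t\oplus R^t)S^t$, so $P$ is Green-hyperbolic.

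Finally, the kernel of $E_P$ is obtained from that of $E_L$ by applying the differential operator $(\pr S)\otimes(S\iota)^t$. Hence $\WF(E_P)\subset\WF(E_L)$, and N2 gives decomposability.
\end{proof}

\section{Applications}

\subsection{The charged Proca field for general $\kappa\in\RR$}\label{sec:charged}

On sections of $\Lambda^1M\oplus\Lambda^0M$, set
\begin{equation}\label{eq:LA}
S_A=\begin{pmatrix}\id&\dd_A\\-m^{-2}\delta_A&0\end{pmatrix},\qquad
L_A=S_A(P_A\oplus m^2)S_A .
\end{equation}
We can now prove the theorem of Fewster and Klein, with a new formula for the Green operators.

\begin{thm}\label{thm:main}
Let $(M,g)$ be any globally hyperbolic spacetime, $A$ any smooth real $1$-form, $m>0$ and $q,\kappa\in\RR$. Then $P_A$ is Green-hyperbolic, $\Nc^\pm$-decomposable, and formally hermitian with respect to~\eqref{eq:pairing}. The operator $L_A$ is normally hyperbolic, and
\begin{equation}\label{eq:main}
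E_{P_A}^\pm=\begin{pmatrix}\id&\dd_A\end{pmatrix}E_{L_A}^\pm\begin{pmatrix}\id\\-m^{-2}\delta_A\end{pmatrix}.
\end{equation}
\end{thm}

\begin{proof}
Hermiticity was shown in Sect.~\ref{sec:proca}. Multiplying out~\eqref{eq:LA} and using Lemma~\ref{lem:order},
\[
L_A=\begin{pmatrix}P_A-\dd_A\delta_A&P_A\dd_A\\-m^{-2}\delta_AP_A&-m^{-2}\delta_AP_A\dd_A\end{pmatrix}
\simeq\begin{pmatrix}D^\mu D_\mu&0\\0&D^\mu D_\mu\end{pmatrix}.
\]
So $L_A$ is normally hyperbolic, and Theorem~\ref{thm:abs} gives the remaining assertions.
\end{proof}

The statement in~\cite{FK} also expresses $E_{P_A}^\pm$ through the auxiliary operators of that paper. Those expressions follow from Theorem~\ref{thm:main} by uniqueness of solutions, as shown in Appendix~\ref{app}.

\subsection{Proca multiplets and coupled Proca--scalar systems}\label{sec:coupled}

Let $B_0$ be a vector bundle with any connection. Couple this connection to $\nabla$ to obtain $D$, and define $\dd_D$ and $\delta_D$ on $B_0$-valued forms by the index formulae of Sect.~\ref{sec:proca}. Let $V^{\mu\nu}$ be a smooth $\End(B_0)$-valued tensor field with
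\[
V^{\mu\nu}+V^{\nu\mu}=2g^{\mu\nu}\rho ,
\]
where $\rho\in\Gamma^\infty(\End(B_0))$ is pointwise invertible, and put $P_0=-\delta_D\dd_D+V$. The proof of Lemma~\ref{lem:order} used only the symmetric part of $V$ and the fact that curvature has order zero. The lemma therefore holds for $P_0$, with $\rho$ in place of $m^2$.

Now let $K$ be normally hyperbolic on a further bundle $B_1$, and consider
\begin{equation}\label{eq:coupled}
P=\begin{pmatrix}P_0&a\\ b&K\end{pmatrix}
\end{equation}
on $(\Lambda^1M\otimes B_0)\oplus B_1$, where $a$ and $b$ have order zero. Take $B_\aux=B_0$ and
\[
S=\begin{pmatrix}\id&0&\dd_D\\0&\id&0\\-\rho^{-1}\delta_D&0&0\end{pmatrix}.
\]
Then
\[
S(P\oplus\rho)S=
\begin{pmatrix}
P_0-\dd_D\delta_D&a&P_0\dd_D\\
b&K&b\,\dd_D\\
-\rho^{-1}\delta_DP_0&-\rho^{-1}\delta_Da&-\rho^{-1}\delta_DP_0\dd_D
\end{pmatrix}.
\]
The diagonal entries are normally hyperbolic and the others have order at most one. By Theorem~\ref{thm:abs}, we obtain the following.

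\begin{thm}\label{thm:coupled}
Every operator of the form~\eqref{eq:coupled} is Green-hyperbolic and $\Nc^\pm$-decomposable.
\end{thm}

With $B_0=M\times\CC^k$, $B_1=0$ and $V^{\mu\nu}=g^{\mu\nu}\rho$, this is the multiplet with variable mass matrix of~\cite[Theorem~4.1]{FK}. With $P_0$ the neutral Proca operator, $K$ a scalar Klein--Gordon operator, $a\psi=v\psi$ and $bW=-v^\mu W_\mu$ for a $1$-form $v$, it is the Proca--scalar system of~\cite[Theorem~4.3]{FK}. Theorem~\ref{thm:coupled} also allows these couplings to be combined with each other and with a non-abelian background, and requires neither positivity nor hermiticity of $\rho$.

\section{Conclusion}\label{sec:conc}

The Green-hyperbolicity and decomposability of the charged Proca operator follow from the factorization~\eqref{eq:key} and a count of derivatives. The proof also shows why the magnetic moment is unrestricted. The principal part of $L_A$ depends on the tensor $V^{\mu\nu}$ only through its symmetric part, whereas the magnetic coupling is antisymmetric.

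\appendix
\section{Derivation of the auxiliary field formulae}\label{app}

Here we deduce the expressions for $E_{P_A}^\pm$ in~\cite[Theorem~4.2]{FK}. The operators below, and the identity~\eqref{eq:QD}, are due to Fewster and Klein. They are not needed for Theorem~\ref{thm:main}.

Let $K_A=-(\dd_A\delta_A+\delta_A\dd_A)+m^2$, which is normally hyperbolic in each form degree. Write $j_\nu=\nabla^\mu F_{\mu\nu}$, $j^\bullet W=j^\mu W_\mu$, $F^\wedge W=F\wedge W$ and $F^{\bullet\bullet}H=\frac12F^{\mu\nu}H_{\mu\nu}$. Define
\begin{gather*}
Q_A=\begin{pmatrix}
m^2&-\ii q\kappa j^\bullet&\ii q(1-\kappa)F^{\bullet\bullet}\\
\dd_A&K_A+\ii q\kappa F^\bullet&0\\
0&\ii q\delta_AF^\wedge+\ii q\kappa\dd_AF^\bullet&K_A
\end{pmatrix},\\
\Dc_A=\begin{pmatrix}\delta_A\\ \id\\ \dd_A\end{pmatrix},\qquad
\widetilde{\Dc}_A=\begin{pmatrix}\id-m^{-2}\dd_A\delta_A\\ \dd_A\end{pmatrix}.
\end{gather*}
Split $Q_A=\left(\begin{smallmatrix}m^2&U\\Y&T\end{smallmatrix}\right)$ according to $\Lambda^0M\oplus(\Lambda^1M\oplus\Lambda^2M)$, and put $M_A=T-m^{-2}YU$. The formulae in question are
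\begin{equation}\label{eq:FK}
E_{P_A}^\pm=\pi E_{Q_A}^\pm\Dc_A=\pi_1E_{M_A}^\pm\widetilde{\Dc}_A,
\end{equation}
where $\pi$ and $\pi_1$ select the $1$-form component.

As $U$ has order zero and $Y$ has order one, $M_A\simeq K_A\oplus K_A$ is normally hyperbolic. The equation $Q_A(\phi,u)=(f,h)$ is equivalent to
\begin{equation}\label{eq:elim}
M_Au=h-m^{-2}Yf,\qquad \phi=m^{-2}(f-Uu).
\end{equation}
By N1, $Q_A$ is therefore bijective on sections of past/future-compact support, and its inverses are Green operators $E_{Q_A}^\pm$. Next,
\begin{equation}\label{eq:QD}
Q_A\Dc_A=\Dc_AP_A .
\end{equation}
The middle row is the definition of $K_A$, and the bottom row follows from $\dd_A^2=\ii qF^\wedge$. The top row follows from $\delta_A^2H=-\ii qF^{\bullet\bullet}H$ and the Leibniz rule $\delta_A(F^\bullet W)=-j^\bullet W-F^{\bullet\bullet}\dd_AW$.

Given $J\in\Gamma_0^\infty(\Lambda^1M)$, let $W=E_{P_A}^\pm J$, which exists by Theorem~\ref{thm:main}. Then~\eqref{eq:QD} gives $Q_A\Dc_AW=\Dc_AJ$, and~\eqref{eq:elim} gives $M_A(W,\dd_AW)=\widetilde{\Dc}_AJ$. Since $W$ has past/future-compact support,
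\[
\Dc_AW=E_{Q_A}^\pm\Dc_AJ,\qquad (W,\dd_AW)=E_{M_A}^\pm\widetilde{\Dc}_AJ .
\]
Taking $1$-form components proves~\eqref{eq:FK}.

\end{document}
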